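\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\size}{\operatorname{size}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\zpp}{\mathbf{ZPP}}
\newcommand{\feas}{\mathtt{FEAS}}
\newcommand{\fqp}{\feas_{\Q_{\mathrm{primes}}}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

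\begin{document}

\title{A Short Proof of the Avenda\~no--Ibrahim--Rojas--Rusek Theorem on $p$-adic Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of every assertion in the main theorem of Avenda\~no, Ibrahim, Rojas, and Rusek on detecting $p$-adic rational roots of sparse polynomials. Trinomials and honest $n$-variate $(n+1)$-nomials receive the same $\np$ certificate: a point where the terms cancel to high relative precision. For trinomials, one dichotomy replaces the analysis of Newton polygons and discriminants. We prove the Diophantine estimate it needs from scratch, so Yu's theorem on $p$-adic logarithms is not used. For $\np$-hardness we reduce directly from Subset Sum, and Page's classical theorem replaces the Alford--Granville--Pomerance theorem.
\end{abstract}

\section{Introduction}
A sparse polynomial can have degree exponential in the length of its description, so it is not clear that the existence of a root in $\Q_p$ has a short certificate. Avenda\~no, Ibrahim, Rojas, and Rusek \cite{airr} found such certificates for several families, and showed that the general univariate problem is hard. We reprove their main theorem by more elementary means.

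\begin{dfn}
An {\em $n$-variate $m$-nomial} is a Laurent polynomial $f=\sum_{i=1}^m c_ix^{a_i}$ with nonzero $c_i\in\Z$ and distinct $a_i\in\Z^n$. These form the set $\cF_{n,m}$. Write $V_f$ for the Euclidean volume of the convex hull of the {\em support} $\{a_1,\ldots,a_m\}$. The $f$ with $V_f>0$ are called {\em honest}, and form the set $\cF^*_{n,m}$. Put
\[ \size(f):=\sum_i\log_2\Big((2+|c_i|)\prod_j(2+|a_{i,j}|)\Big). \]
A root of $f$ in $\Q_p^n$ may have $x_j=0$ only when no exponent of $x_j$ in $f$ is negative.

Let $\Pro$ be the set of primes. The problem $\fqp(\cI)$ asks whether $f$ has a root in $\Q_p^n$, for a pair $(f,p)$ promised to lie in $\cI$. Its input size is $\size(f)+\log p$. When $p$ is fixed we write $\feas_{\Q_p}$ instead. \dia
\end{dfn}

\begin{thm}\label{thm:main} {\em \cite[Thm.\ 1.2]{airr}}
\begin{enumerate}
\item[{\bf 0.}] $\fqp(\cF_{1,m}\times\Pro)\in\pp$ when $m\le2$.
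\item[{\bf 1.}] $\feas_{\Q_p}(\cF_{1,3})\in\np$ for each fixed prime $p$.
\item[{\bf 2.}] $\fqp((\Z[x_1]\times\Pro)\setminus\cE)\in\np$ for some $\cE\subsetneq\Z[x_1]\times\Pro$ that has natural density $0$ and is a countable union of algebraic hypersurfaces.
\item[{\bf 3.}] (a) $\fqp\big(\big(\bigcup_n\cF^*_{n,n+1}\big)\times\Pro\big)\in\np$.

(b) $\fqp(\cQ)\in\pp$, where $\cQ$ consists of all pairs $(c_0+c_1x_1^2+\cdots+c_nx_n^2,\,p)$ with $n\ge1$, $c_i\in\Z\setminus\{0\}$, and $p\in\Pro$.

(c) Let $n\ge2$ and $f\in\cF^*_{n,n+1}$. If a prime $p\ge(n!V_f)^{2/(n-1)}$ divides neither $n!V_f$ nor any coefficient of $f$, then $f$ has a root in $\Q_p^n$. Such inputs are thus decided in constant time.
\item[{\bf 4.}] $\fqp(\Z[x_1]\times\Pro)\in\zpp$ implies $\np\subseteq\zpp$.
\item[{\bf 5.}] Under the Wagstaff Conjecture, $\fqp(\Z[x_1]\times\Pro)\in\pp$ implies $\pp=\np$.
\end{enumerate}
\end{thm}

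\noindent
The Wagstaff Conjecture says that every reduced residue class mod $D$ contains a prime that is $O(\varphi(D)\log^2D)$.

The largest simplification concerns Assertion (1). The proof in \cite{airr} branches on the vanishing of the discriminant, the shape of the Newton polygon, the valuations of the exponents, and their gcd. It uses gcd-free bases, the discriminant of a trinomial divided by $(x-1)^2$, and Yu's theorem \cite{yu}. We observe that a point where a trinomial nearly vanishes either satisfies Hensel's criterion or lies next to an {\em exact} double root. Either way a root exists, so the verifier need not know which case occurs. The second case needs only a crude estimate for two rational numbers, which we prove in about a page.

For Assertion (3), we use the fact that each term of an honest $(n+1)$-nomial can be rescaled separately by any $(n!V_f)$-th power. This replaces the Hermite and Smith factorizations and the implicit function theorem. Assertion (2) becomes a union bound, with no resultants or Newton polygons. Assertions (4) and (5) use one explicit polynomial, with no Boolean formulas and no passage through $\mathbb C$.

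\subsection{Related Work, Interpolation Determinants, and Page's Theorem}
We know of no proof of the whole theorem other than \cite{airr}. Rojas and Zhu \cite{rz} strengthened Assertion (1) to a polynomial-time algorithm, using Yu's estimates, root separation over $\mathbb C_p$, and trees of roots modulo prime powers. Koiran \cite{koiran} separated the real and complex roots of trinomials by applying a two-logarithm bound at the critical points. His is the closest argument we know to Proposition \ref{prop:tri}, which however needs no root separation.

Several of our tools are borrowed. Lemma \ref{lem:logs} is a weak form of known bounds \cite{yu,bl}. Its proof is a stripped-down version of Laurent's interpolation determinant method \cite{laurent}, made $p$-adic by Bugeaud and Laurent \cite{bl}, with Nesterenko's zero estimate from \cite{lmn}. The character sum in Assertion (3c) follows Weil \cite{weil}, and its use for non-diagonal equations goes back to Delsarte \cite{delsarte}. Encoding bits by roots of unity is due to Plaisted \cite{plaisted}, and the $0/1$-valued geometric sums below also appear in \cite{cao}. From \cite{airr} we keep the general plan of certifying roots by truncation, the form $X^2-pY^2$, the deduction of Assertion (5), and the use of coprime moduli to avoid exceptional ones (see also \cite{gks}).

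Apart from basic $p$-adic and finite field algebra, we quote only Chebyshev's bounds, the $\np$-completeness of Subset Sum \cite{karp}, polynomial-time primality testing \cite{aks}, and Page's theorem of 1935. The last rests on the classical zero-free region, whereas the theorem of \cite{agp} used in \cite{airr} needs zero-density estimates. Two auxiliary bounds become weaker than in \cite{airr}. Our primes have $O(n^3)$ bits instead of $O(n\log n)$, and our trinomial certificates have $O(p^8\size(f)^8)$ digits instead of $O(p\size(f)^8)$. Neither change affects Theorem \ref{thm:main}.

\subsection{Further Questions}
Does Assertion (1) survive when $p$ is part of the input? In our proof the only obstacle is the first reduction in Lemma \ref{lem:logs}, which raises rational numbers to the power $p-1$. Can Assertion (5) be made unconditional? A deterministic version of Lemma \ref{lem:primes} would suffice.

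\medskip
Section \ref{sec:back} sets up the certificates. Sections \ref{sec:simplex}, \ref{sec:generic}, and \ref{sec:tri} prove the upper bounds, and Section \ref{sec:hard} proves the lower bounds.

\section{$p$-adic Background and Certificates}\label{sec:back}
We use the standard classes $\pp$, $\np$, and $\zpp$. A $\zpp$ algorithm runs in randomized polynomial time, never answers wrongly, and gives up with probability at most $1/2$.

For $k\ge1$ let $U_k:=1+p^k\Z_p$. Put $(\kappa,w):=(1,p-1)$ for odd $p$ and $(\kappa,w):=(2,2)$ for $p=2$, and let $U:=U_\kappa$. By \cite[Ch.\ II, \S3]{serre}, there is a cyclic group $\mu$ of order $w$ such that
\begin{equation}\label{eq:units}
\Q_p^*=p^{\Z}\times\mu\times U,\qquad U\cong\Z_p,\qquad
U^d:=\{u^d\mid u\in U\}=U_{\kappa+\ord d}\quad(d\ge1).
\end{equation}
In particular, $U$ is torsion-free.

\lead{Hensel's Lemma} \cite[Ch.\ II, \S2]{serre}
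{\em If $G\in\Z_p[z]$ and $z_0\in\Z_p$ satisfy $\ord G(z_0)>2\ord G'(z_0)$, then $G$ has a root in $z_0+p\Z_p$.} \qed

\begin{dfn}
For $k\ge1$, a {\em $k$-root} of $f=\sum_ic_ix^{a_i}$ is a point $x\in(\Q_p^*)^n$ with
\[ \ord f(x)\ \ge\ k+\min_i\ord(c_ix^{a_i}). \]
Writing $x_j=p^{e_j}u_j$ with $u_j\in\Z_p^*$, the {\em code} of a point $x$ consists of the integers $e_j$, in binary, and the residues $u_j\bmod p^k$. \dia
\end{dfn}

\begin{lemma}\label{lem:code}
Whether $x$ is a $k$-root of $f$ depends only on its code. It can be decided in time polynomial in $\size(f)$, $k$, $\log p$, and the length of the code.
\end{lemma}

\noindent{\bf Proof:}
Compute the valuations $\nu_i=\ord c_i+a_i\cdot e$ of the terms, and their minimum $\nu$. We must test whether $p^{-\nu}f(x)\equiv0\pmod{p^k}$. Terms with $\nu_i\ge\nu+k$ contribute $0$. The others are computed mod $p^k$ from the $u_j$ by inversion and repeated squaring. \qed

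\medskip
A root in $(\Q_p^*)^n$ is a $k$-root for every $k$. Our task is to find a polynomially bounded $k$ for which a $k$-root forces a true root.

\begin{ex}
The trinomial $x^2-2x+(1-p^{2j+1})$ has the $(2j+1)$-root $x=1$ but no root in $\Q_p$. So $k$ must grow with the input. \dia
\end{ex}

\section{Rescaling One Term at a Time: Proving Assertions (0) and (3)}\label{sec:simplex}
A {\em subsum} of $f$ is the sum of a nonempty set of its terms, possibly all of them.

\begin{lemma}\label{lem:simplex}
Let $f=\sum_{i=0}^nc_ix^{a_i}\in\cF^*_{n,n+1}$ and $V:=n!V_f$. Suppose that $U_k$ consists of $V$-th powers in $\Q_p^*$, and that some subsum of $f$ has a $k$-root. Then $f$ has a root in $(\Q_p^*)^n$. It also has a $k$-root whose code has length polynomial in $\size(f)$, $k$, and $\log p$.
\end{lemma}

\noindent{\bf Proof:}
Introduce a variable $x_0\in\Q_p^*$ and put $y_i:=c_ix_0x^{a_i}$. The matrix $A$ with rows $(1,a_i)$ has $|\det A|=V$, so $VA^{-1}$ is integral. Let $(b_0,\ldots,b_n)$ be column $i$ of $VA^{-1}$ and let $t\in\Q_p^*$. The substitution $x_j\mapsto t^{b_j}x_j$ $(0\le j\le n)$ multiplies $y_i$ by $t^V$ and fixes the other terms. So we may multiply any single $y_i$ by any $V$-th power.

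Start at a $k$-root of the subsum indexed by $S$, and choose $x_0$ so that $\min_{i\in S}\ord y_i=0$. Whenever $i\notin S$ or $\ord y_i\ge k$, multiply $y_i$ by the power of $p^V$ that moves its valuation into $[k,k+V)$. Now all the valuations lie in $[0,k+V)$, some $y_l$ is a unit, and $\sigma:=\sum_{i=0}^ny_i$ is divisible by $p^k$. So we are at a $k$-root of $f$. Its code is short by Cramer's Rule, because $e=(\ord x_j)_{j=0}^n$ satisfies $Ae=(\ord y_i-\ord c_i)_{i=0}^n$.

Finally, $1-\sigma/y_l\in U_k$ is a $V$-th power. Multiplying $y_l$ by it makes the sum $0$. \qed

\subsection{Proofs of Assertions (0) and (3)}
\noindent{\bf Assertion (0):}
Monomials, the zero polynomial, and the root $x=0$ are handled by inspection. What remains is an equation $x^d=p^eu$, with $d\ge1$ and $u$ a rational $p$-adic unit. Put $t:=w/\gcd(d,w)$. We claim that it is solvable iff
\[ d\mid e\qquad\text{and}\qquad u^t\equiv1\pmod{p^{\kappa+\ord d}}, \]
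which can be tested in polynomial time. Write $u=\xi u_1$ with $\xi\in\mu$ and $u_1\in U$. By (\ref{eq:units}), the congruence says that $\xi^t=1$ and $u_1^t\in U^d$. The first condition means that $\xi$ is a $d$-th power in the cyclic group $\mu$. The second means that $u_1\in U^d$, since $t$ is prime to $\#(U/U^d)=p^{\ord d}$. \qed

\lead{Assertion (3), Part (a):}
Take $k:=\kappa+\ord V$, which Lemma \ref{lem:simplex} allows by (\ref{eq:units}). The verifier first sets to $0$ every variable having no negative exponent, and accepts if this kills every term. Otherwise it asks for the code of a $k$-root of $f$ and applies Lemma \ref{lem:code}. By Lemma \ref{lem:simplex}, acceptance implies that $f$ has a root.

Conversely, suppose that $\zeta\in\Q_p^n$ is a root and that the first test fails. Then some terms are nonzero at $\zeta$. They do not involve the vanishing coordinates of $\zeta$, so they form a subsum with a root in $(\Q_p^*)^n$. Lemma \ref{lem:simplex} now supplies a short certificate. \qed

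\lead{Part (b):}
The polynomial $f$ has a root iff the form $F:=\sum_{i=0}^nc_ix_i^2$ has a nontrivial zero over $\Q_p$. Indeed, a zero with $x_0\ne0$ scales to a root of $f$. A zero with $x_0=0$ gives a root of a subsum in $(\Q_p^*)^n$, so Lemma \ref{lem:simplex} applies. Rescale the variables of $F$ so that every $\ord c_i$ is $0$ or $1$.

For odd $p$, write $F=F_0+pF_1$, where $F_0$ and $F_1$ have unit coefficients and disjoint variables. Then $F$ has a nontrivial zero iff $F_0$ or $F_1$ has one mod $p$. Sufficiency is Hensel's Lemma. For necessity, note that at a zero of $F$ the terms of least valuation all come from $F_0$ or all from $pF_1$, by parity, and their leading digits cancel. A nondegenerate diagonal form over $\F_p$ has a nontrivial zero iff it has at least three variables, or is $ux^2+u'y^2$ with $(-uu')^{(p-1)/2}=1$ \cite[Ch.\ I]{serre}. This is a polynomial-time test.

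For $p=2$, the form $F$ has a nontrivial zero iff $F\equiv0\pmod{16}$ has a solution with some $x_i$ odd. Necessity follows by scaling. For sufficiency, $1-F(x)/(c_ix_i^2)\in U_3$ is a square, and we multiply $x_i$ by its square root. To test the congruence, scan the variables in order, recording the attainable partial sums mod $16$ and whether an odd value has been used. There are only $32$ states. \qed

\lead{Part (c):}
Since $p\nmid V$, Hensel's Lemma lets us take $k=1$ in Lemma \ref{lem:simplex}. The $c_i$ are units, so it suffices to find a subsum with a root in $(\F_p^*)^n$.

Let $\Gamma\subseteq(\F_p^*)^{n+1}$ be the group of vectors $(x_0x^{a_i})_{i=0}^n$ with all $x_j\in\F_p^*$. Let $\cX$ be the group of characters $\chi=(\chi_0,\ldots,\chi_n)$ of $(\F_p^*)^{n+1}$ that are trivial on $\Gamma$. As $\F_p^*$ is cyclic, $(\F_p^*)^{n+1}/\Gamma$ is a quotient of $\Z^{n+1}/A\Z^{n+1}$. Hence $\#\cX\le V\le p^{(n-1)/2}$. Set $\chi_i(0):=1$ if $\chi_i$ is trivial and $\chi_i(0):=0$ otherwise, and define
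\[ W(y):=\sum_{\chi\in\cX}\prod_{i=0}^n\chi_i(y_i)\qquad(y\in\F_p^{n+1}). \]
Given $y$, let $S:=\{i\mid y_i\ne0\}$. Only the $\chi$ that are trivial outside $S$ contribute to $W(y)$, and these form the annihilator of the projection of $\Gamma$ to $(\F_p^*)^S$. By orthogonality, $W(y)\ne0$ forces $(y_i)_{i\in S}$ to lie in that projection. So any $y\ne0$ with $c\cdot y=0$ and $W(y)\ne0$ gives a root of the subsum indexed by $S$. Now
\[ \sum_{c\cdot y=0}W(y)=\sum_{\chi\in\cX}\ \frac1p\sum_{t\in\F_p}\ \prod_{i=0}^n\ \sum_{z\in\F_p}\chi_i(z)\,e^{2\pi\sqrt{-1}\,tc_iz/p}. \]
For trivial $\chi_i$, the innermost sum is $p$ if $t=0$ and $0$ otherwise. For nontrivial $\chi_i$, it is $0$ if $t=0$ and otherwise a Gauss sum, of modulus $\sqrt p$. So the trivial $\chi$ contributes $p^n$, and every other $\chi$ contributes at most $p^{(n+1)/2}$ in modulus. The total therefore has modulus at least
\[ p^n-(V-1)p^{(n+1)/2}\ \ge\ p^{(n+1)/2}\ >\ 1=W(0), \]
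and the required $y$ exists. \qed

\section{Simple Roots Modulo $p$ and Assertion (2)}\label{sec:generic}
\begin{dfn}
Write a nonzero $f\in\Z[x_1]$ as $\sum_{i=1}^mc_ix_1^{a_i}$ with $a_1<\cdots<a_m$ and all $c_i\ne0$. Let $\cE$ be the set of pairs $(f,p)$ such that $p\mid c_1c_m$, or $f$ and $f'$ have a common root in $\F_p^*$. \dia
\end{dfn}

In \cite[Sec.\ 4]{airr}, density is measured support by support, with the coefficients and the prime bounded by $H\to\infty$. The next bound gives density $0$ in that sense. It also does so if the exponents range up to $H$.

\begin{lemma}\label{lem:density}
Fix a support $\{a_1<\cdots<a_m\}$ and an integer $H\ge2$. Among the pairs $(f,p)$ with this support and $|c_1|,\ldots,|c_m|,p\le H$, the proportion lying in $\cE$ is at most
\[ \frac{\log_2(1+a_m)+8\log H}{\pi(H)}, \]
where $\pi(H)$ counts the primes up to $H$.
\end{lemma}

\noindent{\bf Proof:}
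Fix $p\le H$ and choose the coefficients uniformly at random. Each falls in a given class mod $p$ with probability at most $2/p$, so $p\mid c_1c_m$ with probability at most $4/p$. When $m=1$ there is no other way to lie in $\cE$.

When $m\ge2$, set aside the at most $\log_2(1+a_m)$ primes dividing $a_m-a_1$. For any other $p$ and any $\xi\in\F_p^*$, the equations $f(\xi)=\xi f'(\xi)=0$ determine $(c_1,c_m)\bmod p$ from the remaining coefficients, since their determinant is $(a_m-a_1)\xi^{a_1+a_m}$. So they hold with probability at most $4/p^2$. Summing over $\xi$, we get $(f,p)\in\cE$ with probability at most $8/p$. Finally, $\sum_{p\le H}1/p\le\log H$. \qed

\subsection{Proof of Assertion (2)}
The set $\cE$ has density $0$ by Lemma \ref{lem:density} and Chebyshev's bound $\pi(H)\gg H/\log H$. To see its shape, fix a support and a prime $p$, and choose an integral binary quadratic form $Q$ with no nontrivial zero mod $p$. Then $(f,p)\in\cE$ iff $p$ divides
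\[ R(c_1,\ldots,c_m):=c_1c_m\prod_{\xi=1}^{p-1}Q\big(f(\xi),f'(\xi)\big). \]
So $\cE$ is the union, over all supports, primes $p$, and $j\in\Z$, of the hypersurfaces $R=jp$.

Now let $(f,p)\notin\cE$. Accept at once if $f(0)=0$. Any root $\zeta\in\Q_p^*$ is a unit, since otherwise the first or last term of $f(\zeta)$ would be the only one of least valuation. Hence $\zeta$ reduces to a root in $\F_p^*$, which is simple by the definition of $\cE$. Conversely, a simple root in $\F_p^*$ lifts by Hensel's Lemma. Such a root is our certificate, and it is checked by repeated squaring. \qed

\section{Two Logarithms, Double Roots, and Assertion (1)}\label{sec:tri}
We first show that two rational numbers which are nearly powers of one $p$-adic number satisfy the corresponding exact relation.

\begin{lemma}\label{lem:logs}
Let $h,m,n$ be positive integers and $\alpha,\beta\in\Q^*$. Suppose that $m$, $n$, and the numerators and denominators of $\alpha$ and $\beta$ are at most $2^h$ in absolute value. Put $T:=(40ph)^8$. If $\alpha/\gamma^m$ and $\beta/\gamma^n$ lie in $U_T$ for some $\gamma\in\Q_p^*$, then $\alpha^n=\beta^m$.
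\end{lemma}

\noindent{\bf Proof:}
Replacing $(\gamma,m,n)$ by $(\gamma^g,m/g,n/g)$, where $g=\gcd(m,n)$, we may assume that $m$ and $n$ are coprime. The homomorphism $x\mapsto(x/p^{\ord x})^w$ maps $\Q_p^*$ to $U$, and maps each of $\Q^*$ and $U_T$ into itself. It is injective on $U$, which contains $\alpha^n/\beta^m$. So we may assume that $\alpha,\beta,\gamma\in U$, at the cost of replacing $h$ by $ph$. With this new $h$ we have $T=L^8$, where $L:=40h$.

Suppose that $\alpha^n\ne\beta^m$. By symmetry we may assume $\alpha\ne1$, so $\alpha$ has infinite order. The numerator of $\alpha^n-\beta^m$ is a nonzero multiple of $p^T$ of absolute value at most $2^{1+h(m+n)}$. This forces $\max\{m,n\}\ge L^2$. By coprimality, the $N:=L^4$ integers $rm+sn$ with $0\le r,s<L^2$ are therefore distinct.

Consider the matrix with entries
\[ (rm+sn)^i\,(\alpha^r\beta^s)^j, \]
where $0^0=1$. Its $N$ rows are indexed by $0\le i<L^3$ and $0\le j<L$, and its columns by $0\le r,s<2L^2$.

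\lead{Step 1: Some $N\times N$ minor $\delta$ is nonzero.}
Otherwise the rows are dependent. Then there are nonzero $Q_j\in\Q[X]$ of degree less than $L^3$, indexed by a nonempty set $J\subseteq\{0,\ldots,L-1\}$, such that
\[ \sum_{j\in J}Q_j(rm+sn)(\alpha^r\beta^s)^j=0\qquad(0\le r,s<2L^2). \]
The polynomial
\[ \Delta(X):=\det\big[\alpha^{tj}Q_j(X+tm)\big]_{0\le t<\#J,\ j\in J} \]
has degree less than $N$. It is nonzero, because its coefficient of $X^{\sum\deg Q_j}$ is the product of the leading coefficients of the $Q_j$ and the Vandermonde determinant of the distinct numbers $\alpha^j$. Now let $0\le r,s<L^2$. The relations at the columns $(r+t,s)$ say that the matrix defining $\Delta(rm+sn)$ kills the nonzero vector $((\alpha^r\beta^s)^j)_{j\in J}$. So $\Delta$ has $N$ distinct roots, which is impossible.

\lead{Step 2: $\ord\delta<L^7(L-1)/2$.}
Multiply each entry by the $2L^3$-th power of the product of the denominators of $\alpha$ and $\beta$. This factor is a $p$-adic unit, and the entries become integers of absolute value at most $(4L^22^{5h})^{L^3}$. Hence
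\[ \ord\delta\le\log_2\!\Big(N^N(4L^22^{5h})^{L^3N}\Big)\le L^7\Big(3+2\log_2L+\frac L8\Big)<\frac{L^7(L-1)}2, \]
where the last inequality holds because $L\ge40$.

\lead{Step 3: $\ord\delta\ge L^7(L-1)/2$.}
This bound is less than $T$, so we may work mod $p^T$. Writing $z=rm+sn$, each entry is congruent to the finite sum
\[ z^i\gamma^{jz}=\sum_{l\ge0}(\gamma^j-1)^l\,z^i\binom zl. \]
Expand the minor by linearity in the rows. A term of the expansion chooses one $l$ for each row. It is a multiple of $p^{\sum l}$ times a determinant whose rows list integer values of the $N$ polynomials $z^i\binom zl$. That determinant vanishes unless these polynomials are linearly independent. In that case their degrees $i+l$ sum to at least $0+1+\cdots+(N-1)$. Since the $i$ sum to $N(L^3-1)/2$, every nonzero term has
\[ \sum l\ \ge\ \frac{N(N-L^3)}2=\frac{L^7(L-1)}2. \]
Steps 2 and 3 contradict each other, so $\alpha^n=\beta^m$. \qed

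\begin{prop}\label{prop:tri}
Let $f=a+bx^m+cx^n$ with $a,b,c\in\Z\setminus\{0\}$ and $0<m<n$. Let $h$ be an integer with $|a|,|b|,|c|,n\le2^h$, and put $T:=(80ph)^8$ and $M:=T+2h$. If $f$ has a $2M$-root, then $f$ has a root in $\Q_p^*$.
\end{prop}

\noindent{\bf Proof:}
Let $x$ be a $2M$-root. Divide $a,bx^m,cx^n$ by one of them having least valuation, obtaining $y_1,y_2,y_3\in\Z_p$, one of which equals $1$. Then $G(z):=y_1+y_2z^m+y_3z^n$ is a constant multiple of $f(xz)$, and $\ord G(1)\ge2M$. If $\ord G'(1)<M$, Hensel's Lemma finishes the proof.

Otherwise $y_1+y_2+y_3\equiv my_2+ny_3\equiv0\pmod{p^M}$. With $d:=n-m$, elimination gives
\[ dy_2\equiv-ny_1\qquad\text{and}\qquad dy_3\equiv my_1\pmod{p^M}. \]
One of $dy_1,dy_2,dy_3$ has valuation $\ord d\le h<M$, so $\ord y_1\le h$. Both right-hand sides thus have valuation at most $2h$. Dividing by them, we get
\[ \frac{x^m}{\alpha},\ \frac{x^n}{\beta}\in U_T,\qquad\text{where}\quad\alpha:=-\frac{na}{db}\quad\text{and}\quad\beta:=\frac{ma}{dc}. \]
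Lemma \ref{lem:logs}, with $2h$ in place of $h$, yields $\alpha^n=\beta^m$. Since $T\ge\kappa+\ord m$, (\ref{eq:units}) gives a $\zeta\in xU$ with $\zeta^m=\alpha$. Then $\zeta^n/\beta$ lies in the torsion-free group $U$, and its $m$-th power is $\alpha^n/\beta^m=1$. So $\zeta^n=\beta$, and
\[ f(\zeta)=a+b\alpha+c\beta=a\Big(1-\frac nd+\frac md\Big)=0.\qquad\blacksquare \]

\subsection{Proof of Assertion (1)}
Accept if $0$ is a root. Otherwise divide by a power of $x$ to put $f$ in the form above, and take $h:=\lceil\size(f)\rceil$. The certificate is the code of a $2M$-root. Lemma \ref{lem:code} checks it in time polynomial in $p$ and $\size(f)$, and Proposition \ref{prop:tri} shows that it guarantees a root. Conversely, any root $\zeta\in\Q_p^*$ is a $2M$-root. Two terms of $f(\zeta)$ have equal valuation, so $|\ord\zeta|\le h$ and the code of $\zeta$ is short. \qed

\begin{rem}
The bounds of {\em \cite{yu}} or {\em \cite{bl}} give Lemma \ref{lem:logs} directly, with a different polynomial $T$. If one quotes them, as the earlier proofs do, then Lemma \ref{lem:code}, Proposition \ref{prop:tri}, and the paragraph above are the whole proof of Assertion (1). \dia
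\end{rem}

\section{Univariate Hardness: Proving Assertions (4) and (5)}\label{sec:hard}
We need a polynomial that encodes an $\np$-complete problem at roots of unity, and a prime $p$ for which $\Q_p$ contains those roots of unity.

\subsection{Subset Sums at Roots of Unity}
Subset Sum asks, for integers $b_1,\ldots,b_n,t$ given in binary, whether $\sum_i\varepsilon_ib_i=t$ for some $\varepsilon\in\{0,1\}^n$. It is $\np$-complete \cite{karp}.

\begin{lemma}\label{lem:subset}
Let $q_1,\ldots,q_n$ be distinct primes with product $D$, and let $p\equiv1\pmod D$ be prime. Put
\[ g(x):=-tD+\sum_{i=1}^nb_i\frac D{q_i}\sum_{j=0}^{q_i-1}x^{jD/q_i}\qquad\text{and}\qquad f(x):=g(x)^2-p\,(x^D-1)^2. \]
Then $f$ has a root in $\Q_p$ iff the Subset Sum instance is solvable. Moreover, $f$ can be written down in time polynomial in the size of the instance, $\sum_iq_i$, and $\log p$.
\end{lemma}

\noindent{\bf Proof:}
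As $p$ is not a square in $\Q_p$, we have $f(x)=0$ iff $x^D=1$ and $g(x)=0$. When $x^D=1$, the $i$-th geometric sum equals $q_i\varepsilon_i$, where $\varepsilon_i:=1$ if $x^{D/q_i}=1$ and $\varepsilon_i:=0$ otherwise. Thus $g(x)=D(\sum_i\varepsilon_ib_i-t)$. Every $\varepsilon\in\{0,1\}^n$ occurs: $\mu$ contains an element $\omega$ of order $D$, and $x=\omega^k$ has $\varepsilon_i=1$ exactly when $q_i\mid k$. The time bound holds because $g$ has at most $\sum_iq_i$ terms. \qed

\subsection{Finding Primes with Two Coprime Moduli}
\noindent{\bf Page's Theorem} (\cite{page}; see \cite[Ch.\ 20]{davenport})
{\em There is an absolute constant $c>0$ with the following property. For each $X\ge2$ there is an integer $D_X>1$ such that
\[ \sum_{\substack{p\le X\\ p\equiv1\ (\mathrm{mod}\ D)}}\log p=\frac X{\varphi(D)}+O\big(Xe^{-c\sqrt{\log X}}\big) \]
for all $D\le e^{\sqrt{\log X}}$ not divisible by $D_X$. The implied constant is absolute.} \qed

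\medskip\noindent
The usual statement also counts higher prime powers, which contribute only $O(\sqrt X\log X)$. If there is no exceptional modulus, take any $D_X>X$.

\begin{lemma}\label{lem:primes}
There is a randomized algorithm, running in time $n^{O(1)}$, that either gives up or outputs distinct primes $q_1,\ldots,q_n=O(n^2)$ and a prime $p\equiv1\pmod{q_1\cdots q_n}$. It gives up with probability at most $1/2$.
\end{lemma}

\noindent{\bf Proof:}
We may assume that $n$ is large, since surplus $q_i$ can be discarded. Split the first $2n$ primes into two sets of size $n$, with products $D'$ and $D''$, and let $X:=2^{n^3}$. By Chebyshev's bound these primes are $O(n^2)$. So $\log D'$ and $\log D''$ are $O(n\log n)=o(\sqrt{\log X})$.

For each $D\in\{D',D''\}$, let $K$ be the power of $2$ in $[X/D,2X/D)$. Draw $4n^3$ independent uniform values $k\in\{1,\ldots,K\}$, and test each $1+kD$ for primality in polynomial time \cite{aks}. Output any prime found, together with the prime factors of its $D$.

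Since $D'$ and $D''$ are coprime, one of them is not divisible by $D_X$. For that $D$, Page's Theorem gives at least $X/(2D\log X)$ primes $1+kD\le X$. Each draw for this $D$ thus succeeds with probability at least $1/(4n^3)$, and all of them fail with probability at most $1/e$. \qed

\subsection{Proof of Assertion (4)}
Given a Subset Sum instance, run Lemma \ref{lem:primes}, build $f$ as in Lemma \ref{lem:subset}, and apply the assumed $\zpp$ algorithm to $(f,p)$. This takes polynomial time, never errs, and answers with probability at least $1/4$. Three repetitions put Subset Sum in $\zpp$, so $\np\subseteq\zpp$. \qed

\subsection{Proof of Assertion (5)}
Let $D$ be the product of the first $n$ primes. Under the Wagstaff Conjecture, testing $1+D,1+2D,\ldots$ finds a prime after $O(\log^2D)=n^{O(1)}$ trials. Lemma \ref{lem:subset} is then a deterministic polynomial-time reduction from Subset Sum to $\fqp(\Z[x_1]\times\Pro)$. \qed

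\end{document}
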